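\documentclass[a4paper,11pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\title{A short proof that Rito's surfaces with $p_g=q=2$ and $K^2=7$\\ form three open families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\Mcan}{\mathcal{M}^{\mathrm{can}}_{2,\,2,\,7}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sing}{Sing}

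\begin{document}
\maketitle

\begin{abstract}
Penegini and Pignatelli showed that Rito's surfaces of general type with $p_g=q=2$ and $K^2=7$ fill three disjoint open subsets of the moduli space, each irreducible and generically smooth of dimension $2$. We give a short, self-contained proof. We write the branch curve of the Albanese map by an equation with separated variables on a product of elliptic curves. The computation of the first order deformations then reduces to the residue theorem on the two factors.
\end{abstract}

{\small
\noindent\textit{2020 Mathematics Subject Classification}: 14J29, 14J10, 14B12

\noindent\textit{Keywords}: Surface of general type, Albanese map, Moduli spaces, Logarithmic forms}

\section{Introduction}

Minimal surfaces of general type with $p_g=q\geq 3$ are classified (see \cite{HP02,Pir02} and the references there). For $p_g=q=2$ much of the work has gone into finding examples and locating them in the moduli space. The first examples with $K^2=7$ are due to Rito \cite{rito}. As Penegini and Polizzi had proposed in \cite[Remark 2.2]{PP}, they are double covers of abelian surfaces, branched on a curve with a $(3,3)$-point. A different family, with Albanese map of degree $3$, was found by Cancian and Frapporti and is studied in \cite{PiPol17}.

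The moduli of Rito's surfaces were determined by Penegini and Pignatelli \cite[Theorem 1.1]{PePi}. This note gives a simpler proof of their theorem.

\begin{thm}\label{thm_main}
Let $\Mcan$ be the Gieseker moduli space of canonical models of surfaces of general type with $p_g=q=2$ and $K^2=7$. There are three pairwise disjoint Zariski open subsets $\mM_1,\mM_2,\mM_4\subset\Mcan$, each irreducible and generically smooth of dimension $2$, with the following property. The Albanese map of every surface in them is a generically finite double cover of a non simple abelian surface with a polarization of type $(1,2)$.

Moreover, their union is the locus of Rito's surfaces, and the minimal model $S$ of each of these has $h^1(S,T_S)=2$.
\end{thm}

The main difficulty is the bound $h^1(T_S)\leq 2$. The proof in \cite{PePi} shows that $H^1(T_S)$ embeds in $H^1(T_A)$, where $A$ is the Albanese surface, and then determines the image. It uses a theorem on deformations of curves in a blown up surface, the cohomology of the normal sheaves of the double cover and of two blow ups, a non-hyperellipticity result for Klein coverings, and a computation with period matrices. None of these is needed here. By Riemann--Roch and Serre duality the bound says that $\Omega^1_S\otimes\Omega^2_S$ has at most six independent sections. We check this by viewing the sections as $1$-forms on $A$ and restricting them to elliptic curves. What makes this work is the equation
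\[
2u_2=u_1+u_1^{-1}
\]
for the main component of the branch curve, where $u_1,u_2$ are elliptic functions of degree $2$ in separate variables. This equation also replaces the bidouble covers and birational transformations of \cite{rito,PePi}. It shows, too, that the branch curve has an additional node for special values of the parameters. Our argument covers those surfaces as well.

Several ingredients are taken from earlier work. The surfaces are Rito's, and the equation above is that of his tangent line in other coordinates (Remark \ref{rem_rito}). The isogeny from $A$ to a product, the list of the sixteen square roots of the branch divisor, their division into three types and the use of modular curves all come from \cite{PePi}. The product of elliptic curves covering $A$ appears in the sequel \cite{PePi24}. Splitting the cohomology of the tangent sheaf of an abelian cover into eigenspaces goes back to Catanese \cite{Ca84} and Pardini \cite{Pa91}, and Bauer and Catanese computed $H^0(\Omega^1_S\otimes\Omega^2_S)$ by means of logarithmic forms for Burniat and Inoue surfaces \cite{BC10,BC12}. Our contribution is the direct construction and the count in Lemma \ref{lem_residue} and Proposition \ref{prop_H1}.

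In Section \ref{sec_construction} we construct the surfaces and compute their invariants. In Section \ref{sec_three} we show that they form three disjoint irreducible families. Section \ref{sec_log} contains the lemma on residues, and in Section \ref{sec_moduli} we bound $h^1(T_S)$ and prove the theorem.

\medskip

\textbf{Notation and conventions.} The ground field is $\CC$, and $\equiv$ denotes linear equivalence. A point $a$ of an elliptic curve is written $[a]$ when regarded as a divisor. References to \cite{PePi} are to its arXiv version. No result of \cite{rito,PePi,PePi24} is used in the proofs.

\section{The construction}\label{sec_construction}

Let $\mathcal{Y}(4)$ be the modular curve of triples $(T,e,e')$, where $T$ is an elliptic curve and $e,e'$ is a basis of $T[4]$ with Weil pairing $\sqrt{-1}$. It is a smooth irreducible affine curve and carries a universal family, see \cite[Section 1.5]{DS05} and \cite[Chapters 3 and 4]{KM85}. Our parameter space is
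\[
\mN=\mathcal{Y}(4)\times\mathcal{Y}(4).
\]
Fix a point $(T_i,e_i,e_i')_{i=1,2}$ of $\mN$ and put $e_i''=e_i+e_i'$. The points of order two of $T_i$ are $2e_i$, $2e_i'$ and $2e_i''$.

Let $\xi_i$ be the function on $T_i$ with divisor $2[2e_i']-2[2e_i]$ and with $\xi_i(0)=1$. It has degree $2$ and ramifies at the four points of $T_i[2]$. Its fourth critical value $\lambda_i=\xi_i(2e_i'')$ takes every value in $\CC\setminus\{0,1\}$ as the parameters vary.

Adjoining $u_i=\sqrt{\xi_i}$ gives a connected \'etale double cover $E_i\to T_i$. Of the two points over $0$, we take the one with $u_i=1$ as the origin of $E_i$ and call the other one $\eta_i$. The function $u_i$ has degree $2$ and critical values $\pm1,\pm\sqrt{\lambda_i}$. Since the origin is a critical point, the critical points are those of $E_i[2]$, and
\[
u_i(-z)=u_i(z),\qquad u_i(z+\eta_i)=-u_i(z).
\]

Consider the non simple abelian surface
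\[
A=(E_1\times E_2)/\langle(\eta_1,\eta_2)\rangle,
\]
with origin $p$ and projections $f_i\colon A\to T_i$. The map $(f_1,f_2)\colon A\to T_1\times T_2$ is the \'etale double cover obtained by adjoining $u_1u_2=\sqrt{\xi_1\xi_2}$. The fibres
\[
C=f_2^{-1}(0)\cong E_1,\qquad C'=f_1^{-1}(0)\cong E_2
\]
meet transversally at $p$ and at one other point $p'$, the image of $(\eta_1,0)$.

Put $g=\frac12(u_1+u_1^{-1})$, a function of degree $4$ on $E_1$, and consider the fibre product over $\PP^1$
\[
\widetilde R=\{(z_1,z_2)\in E_1\times E_2 \mid g(z_1)=u_2(z_2)\}.
\]
This divisor is invariant under translation by $(\eta_1,\eta_2)$, so it is the pull-back of a divisor $R$ on $A$. The pull-back of $C$ is $\widetilde C=E_1\times\{0,\eta_2\}$. Our branch curve is
\[
B=C+R.
\]

\begin{lem}\label{lem_sing}
There are local coordinates $x,y$ at $p$ such that $C=\{y=0\}$ and $R=\{y^2=x^4\}$. The curve $B$ is smooth away from $p$ unless $4\lambda_1\lambda_2=(1+\lambda_1)^2$. In that case it has one more singular point, a node not lying on $C$.
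\end{lem}

\begin{proof}
From $g\mp1=(u_1\mp1)^2/2u_1$ we see that $g$ takes the values $1$ and $-1$ only at $0$ and $\eta_1$ respectively, with multiplicity $4$. Since $u_2=\pm1$ on $\widetilde C$, we get $C\cap R=\{p\}$. The coordinates are defined by $g-1=x^4$ on $E_1$ and $u_2-1=y^2$ on $E_2$.

A point $(z_1,z_2)$ of $\widetilde R$ is singular exactly when $z_1$ is critical for $g$ and $z_2$ is critical for $u_2$. Besides $0$ and $\eta_1$, the function $g$ has two critical points. They are the points where $u_1=\pm\sqrt{\lambda_1}$, they are simple, and $g^2=(1+\lambda_1)^2/4\lambda_1\neq 1$ there. They give singular points if and only if this number equals $\lambda_2$. In that case we get two nodes, exchanged by $(\eta_1,\eta_2)$.
\end{proof}

For $(a,b)\in T_1\times T_2$ let $L_{a,b}=f_1^*[a]+f_2^*[b]$. This divisor is ample and numerically equivalent to $C'+C$. So $L_{a,b}^2=4$, the polarization has type $(1,2)$, and $h^0(L_{a,b})=2$.

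\begin{lem}\label{lem_roots}
The sixteen square roots of $\oo_A(B)$ are the line bundles $\oo_A(L_{a,b})$ with
\begin{equation}\label{eq_roots}
(2a,2b)=(0,2e_2)\qquad\text{or}\qquad(2a,2b)=(2e_1'',2e_2').
\end{equation}
\end{lem}

\begin{proof}
The kernel of $\Pic(T_1\times T_2)\to\Pic(A)$ has order $2$ and is generated by half the divisor of $\xi_1\xi_2$. Hence
\begin{equation}\label{eq_kernel}
L_{a,b}\equiv L_{a',b'}\iff(a-a',b-b')\in\{(0,0),\,(2e_1'',2e_2'')\}.
\end{equation}
The function $u_1^2+1-2u_1u_2=2u_1(g-u_2)$ descends to $A$, where its divisor is $R-2f_1^*[2e_1]-f_2^*[2e_2]$. Thus $B\equiv L_{0,2e_2}+L_{0,0}$, whereas $2L_{a,b}\equiv L_{2a,2b}+L_{0,0}$. By \eqref{eq_kernel}, the condition $2L_{a,b}\equiv B$ is equivalent to \eqref{eq_roots}, and its $32$ solutions give $16$ distinct line bundles.
\end{proof}

\begin{defin}\label{def_type}
For $j\in\{1,2,4\}$ let $L=L_{a,b}$, where
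\[
(a,b)=(2e_1'',e_2)\ \text{ if } j=1,\qquad
(a,b)=(2e_1,e_2)\ \text{ if } j=2,\qquad
(a,b)=(e_1'',e_2')\ \text{ if } j=4.
\]
Let $Z\to A$ be the double cover given by $2L\equiv B$. The \emph{surface of type $j$} attached to our point of $\mN$ is the minimal resolution $S$ of $Z$. We write $\alpha\colon S\to A$ for the induced map.
\end{defin}

The labels $1,2,4$ agree with those of \cite{PePi}. In all three cases $a\neq0$ and $b\neq0$, so \emph{$p$ is not a base point of $|L|$}.

Over $p$ the surface $Z$ has equation $\zeta^2=y(y^2-x^4)$, and it is resolved in the usual way. Blow up $p$, then blow up the infinitely near triple point of $B$, and normalize the double cover. The first exceptional curve has become a $(-2)$-curve in the branch locus. It is covered by a $(-1)$-curve, which we contract. The second exceptional curve meets the branch locus transversally in four points. After the contraction its preimage is a smooth elliptic curve $F\subset S$ with $F^2=-1$. A chart of $S$ containing all but one point of $F$ is
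\begin{equation}\label{eq_chart}
y=x^2w,\qquad \zeta=x^3t,\qquad t^2=w(w^2-1),\qquad F=\{x=0\}.
\end{equation}
In this chart
\begin{equation}\label{eq_forms}
dx\wedge dy=x^2\,dx\wedge dw,\qquad\qquad
\frac{dx\wedge dy}{\zeta}=\frac1x\cdot\frac{dx\wedge dw}{t}.
\end{equation}
The node of $B$, if there is one, gives a node of $Z$ and a $(-2)$-curve on $S$.

\begin{prop}\label{prop_invariants}
The surface $S$ is minimal of general type with $p_g=q=2$ and $K_S^2=7$, and $\alpha$ is its Albanese map.
\end{prop}

\begin{proof}
The canonical divisor of $Z$ is the pull-back of $L$. So \eqref{eq_forms} gives $K_S\equiv\alpha^*L-F$, and $K_S^2=8-1=7$. The space $H^0(K_Z)=H^0(\oo_A)\oplus H^0(L)$ has dimension $3$, and $H^0(K_S)$ consists of the sections vanishing at the point over $p$. Since $p$ is not a base point of $|L|$, we get $p_g=2$. The double cover formula \cite[V.22]{BHPV}, in which a $(3,3)$-point contributes $-1$ and a node contributes $0$, gives $\chi(\oo_S)=\frac12L^2-1=1$. Hence $q=2$.

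Every rational curve of $S$ is contracted by $\alpha$, so the only possible one is the $(-2)$-curve over the node. Therefore $S$ is minimal, and it is of general type because $p_g>0$ and $K_S^2>0$. Finally, $\alpha$ factors through an isogeny $\mathrm{Alb}(S)\to A$. This has degree $1$, since otherwise $S$ would be birational to $\mathrm{Alb}(S)$.
\end{proof}

The proof also shows that the canonical model $X$ of $S$ is obtained from $Z$ by resolving only the point over $p$. In particular $X=S$ when $B$ has no node.

\begin{rem}\label{rem_rito}
Write $E_i$ as $v_i^2=(u_i^2-1)(u_i^2-\lambda_i)$. Translation by $\eta_i$ preserves $du_i/v_i$, so it changes the signs of both $u_i$ and $v_i$. Hence $\CC(A)=\CC(u_1^2,u_1u_2,u_1v_1,u_2v_2)$. Setting $(x_0:x_1:x_2)=(u_1u_2:u_1^2:1)$, we see that $A$ is birational to the bidouble cover of $\PP^2$ given by the square roots of
\[
x_1x_2(x_1-x_2)(x_1-\lambda_1x_2)\qquad\text{and}\qquad x_1x_2(x_0^2-x_1x_2)(x_0^2-\lambda_2x_1x_2).
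\]
These are the four lines and two conics of \cite[Section 3]{rito}. The curve $C$ lies over the conic $x_0^2=x_1x_2$, and $R$ lies over its tangent line $2x_0=x_1+x_2$. So Rito's surfaces are the minimal models of the sixteen double covers of $A$ branched on $B$, as $\lambda_1$ and $\lambda_2$ vary.
\end{rem}

\section{The surfaces form three families of dimension $2$}\label{sec_three}

Using the universal curve over $\mathcal{Y}(4)$, we obtain $\xi_i$, $E_i$, $A$, $B$ and $L$ in algebraic families over $\mN$. Zariski locally on $\mN$ the relation $2L\equiv B$ holds on the total space, so the surfaces $Z$ form a family too. The coordinates of Lemma \ref{lem_sing} can be chosen locally to depend holomorphically on the parameters. Thus the two blow ups and the contraction can be performed on the whole family, and they give a flat family of canonical models. For $j=1,2,4$ we get a morphism
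\[
\mathfrak m_j\colon\mN\longrightarrow\Mcan,\qquad\text{and we set}\quad \mM_j=\mathfrak m_j(\mN).
\]

\begin{prop}\label{prop_three}
Each $\mathfrak m_j$ has finite fibres, so $\mM_j$ is irreducible of dimension $2$. The sets $\mM_1,\mM_2,\mM_4$ are pairwise disjoint, and their union is the locus of Rito's surfaces.
\end{prop}

\begin{proof}
Through its Albanese map, $S$ determines $A$, the curve $B$ and its triple point $p$. It determines the class of $L$, because $\alpha_*\oo_S/\oo_A\cong\oo_A(-L)$. It also determines $C$, the only elliptic curve through $p$ in the direction of the tangent cone of $B$. Finally it determines $C'$: a curve numerically equivalent to $L-C$ is a fibre of $f_1$, and $C'$ is the one through $p$. So we recover $T_1=A/C'$ and $T_2=A/C$ from $S$, and $\mathfrak m_j$ has finite fibres.

We also recover the second point $p'$ of $C\cap C'$, and the point $p''\in C$ defined by
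\[
L|_C\equiv[p]+[p''].
\]
Identify $(C,p,p')$ with $(E_1,0,\eta_1)$. Then $p''$ is the sum of the two points of $E_1$ lying over $a$.
\begin{itemize}
\item If $j=1$, these are critical points of $u_1$. So they are $2$-torsion points differing by $\eta_1$, and $p''=p'$.
\item If $j=2$, they are the poles of $u_1-1$, whose divisor of zeros is $2[0]$. So $p''=p$.
\item If $j=4$, then $p''$ maps to $2a\neq0$ in $T_1$. So $p''\notin\{p,p'\}$.
\end{itemize}
Hence surfaces of different types are not isomorphic.

For the last claim, note that $A$ and $B$ depend only on the triples $(T_i,2e_i,2e_i')$. By Remark \ref{rem_rito} it is enough to bring each root in \eqref{eq_roots} to one of the forms in Definition \ref{def_type} by a change of level structure that fixes $T_i[2]$ pointwise. If $2a=0$, we may assume $a\in\{2e_1'',2e_1\}$ by \eqref{eq_kernel}. It remains to see that such changes permute transitively the four halves of any point of order two. They are given by the matrices $I+2M\in\mathrm{SL}_2(\ZZ/4\ZZ)$, where $M$ is any matrix of trace zero modulo $2$. These matrices $M$ send a given nonzero vector of $(\ZZ/2\ZZ)^2$ to every vector, which is the required transitivity.
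\end{proof}

\section{A remark on logarithmic forms}\label{sec_log}

Let $D=\{r=0\}$ be a smooth curve in a surface with local coordinates $s,r$. A $1$-form is \emph{logarithmic} along $D$ if it can be written as $h\,ds+k\,dr/r$ with $h$ and $k$ holomorphic. Its \emph{residue} is the function $k|_D$, which vanishes identically if and only if the form is holomorphic. The value of this function at a point is the ordinary residue of the restriction of the form to any curve transversal to $D$ at that point.

\begin{lem}\label{lem_residue}
Let $\omega$ be a $1$-form on $A\setminus\Sing B$, holomorphic outside $B$ and logarithmic along $B$. If the residue of $\omega$ along $C$ is a constant $c$, then $\omega\in H^0(A,\Omega^1_A)$.
\end{lem}

\begin{proof}
By Hartogs' theorem it suffices to show that all residues vanish. We pull $\omega$ back to $E_1\times E_2$. The involution $\rho(z_1,z_2)=(z_1,-z_2)$ preserves $\widetilde R$ and fixes $\widetilde C$ pointwise. No component of $\widetilde R$ is a fibre of either projection, and the equation $g(z_1)=u_2(z_2)$ shows the following.
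\begin{itemize}
\item A general vertical curve $\{z_1\}\times E_2$ meets $\widetilde C$ in two points, and meets $\widetilde R$ in two points exchanged by $\rho$.
\item A general horizontal curve $E_1\times\{z_2\}$ misses $\widetilde C$, and meets $\widetilde R$ in four points.
\end{itemize}
All these intersections are transversal. The forms $\frac12(\omega+\rho^*\omega)$ and $\frac12(\omega-\rho^*\omega)$ are logarithmic, with residues $c$ and $0$ along $\widetilde C$. We may therefore treat them separately.

\medskip

\textbf{Case $\rho^*\omega=\omega$.} On a general vertical curve the residues at the two points of $\widetilde R$ are equal. By the residue theorem both are $-c$. So the residue along $\widetilde R$ is the constant $-c$. The residue theorem on a general horizontal curve now gives $-4c=0$.

\medskip

\textbf{Case $\rho^*\omega=-\omega$.} Here there is no pole along $\widetilde C$. Write $\omega=P\,dz_1+Q\,dz_2$. On a general vertical curve $P$ is an odd elliptic function with at most two poles, which are simple and lie outside $E_2[2]$. Being odd, it vanishes at the four points of $E_2[2]$. Hence $P=0$. So $\omega$ restricts to zero on the horizontal curves, and its residue along $\widetilde R$ vanishes.
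\end{proof}

\section{The moduli space}\label{sec_moduli}

\begin{prop}\label{prop_H1}
Every surface $S$ of type $1$, $2$ or $4$ has $h^1(S,T_S)\leq2$.
\end{prop}

\begin{proof}
Since $S$ is of general type, $h^0(T_S)=0$. By Riemann--Roch, $\chi(T_S)=2K_S^2-10\chi(\oo_S)=4$. Serre duality then gives
\[
h^1(T_S)=h^0(\Omega^1_S\otimes\Omega^2_S)-4.
\]
Let $V^+$ and $V^-$ be the invariant and anti-invariant parts of $H^0(\Omega^1_S\otimes\Omega^2_S)$ under the covering involution of $\alpha$. We show that each has dimension at most $3$.

Near a smooth point of its branch curve, a double cover has the form $(s,\zeta)\mapsto(s,r)$ with $r=\zeta^2$. Over the functions of $s$ and $r$, the sheaf $\Omega^1\otimes\Omega^2$ of the cover has as a basis the products of $ds\wedge d\zeta$ with $\zeta\,ds$, $d\zeta$, $ds$ and $\zeta\,d\zeta$. Up to constants these are
\begin{equation}\label{eq_basis}
ds\otimes(ds\wedge dr),\qquad \frac{dr}{r}\otimes(ds\wedge dr),\qquad
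ds\otimes\frac{ds\wedge dr}{\zeta},\qquad dr\otimes\frac{ds\wedge dr}{\zeta}.
\end{equation}
The first two are invariant and the last two are anti-invariant.

Fix a nonzero holomorphic $2$-form $\Phi$ on $A$, and regard $\zeta$ as the section of $\alpha^*\oo_A(L)$ whose square is the equation of $B$.

\medskip

\textbf{The anti-invariant part.} By \eqref{eq_basis}, an element of $V^-$ has the form $\theta\otimes\Phi/\zeta$, where $\theta$ is a holomorphic section of $\Omega^1_A(L)$ over $A\setminus\Sing B$. By Hartogs' theorem $\theta$ belongs to $H^0(\Omega^1_A(L))\cong H^0(L)^{\oplus2}$, which has dimension $4$. By \eqref{eq_forms} the factor $\Phi/\zeta$ has a pole along $F$. So in the chart \eqref{eq_chart} the form
\[
\theta=\theta_1\,dx+\theta_2\,dy=(\theta_1+2xw\,\theta_2)\,dx+x^2\theta_2\,dw
\]
must be divisible by $x$, that is, $\theta_1(p)=0$. This linear condition is nontrivial, because $p$ is not a base point of $|L|$. Hence $\dim V^-\leq3$.

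\medskip

\textbf{The invariant part.} By \eqref{eq_basis}, an element of $V^+$ has the form $\omega\otimes\Phi$, where $\omega$ is a $1$-form on $A\setminus\Sing B$, holomorphic outside $B$ and logarithmic along $B$. Its residue $\Res_C\omega$ is holomorphic on $C\setminus\{p\}$.

The chart \eqref{eq_chart} presents $S$ as a double cover of the $(x,w)$-plane with smooth branch curve, so \eqref{eq_basis} applies there too. By \eqref{eq_forms}, $\Phi$ is a unit times $x^2\,dx\wedge dw$. It follows that near $x=w=0$ the form $x^2\omega$ has at most a logarithmic pole along $\{w=0\}$, the strict transform of $C$. So $\Res_C\omega$ has at most a double pole at $p$, and we have a linear map
\[
V^+\longrightarrow H^0(C,\oo_C(2[p]))/\CC,\qquad \omega\otimes\Phi\longmapsto\Res_C\omega .
\]
The target has dimension $1$. By Lemma \ref{lem_residue} the kernel is contained in $H^0(\Omega^1_A)\otimes\Phi$, which has dimension $2$. Hence $\dim V^+\leq3$.
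\end{proof}

We use three standard facts on the Kuranishi spaces of a minimal surface of general type $S$ and of its canonical model $X$; all can be found in \cite{Ca13}.
\begin{enumerate}
\item[(a)] $\Def(S)$ is a germ of a closed analytic subspace of $H^1(S,T_S)$.
\item[(b)] There is a finite surjective morphism $\Def(S)\to\Def(X)$ (Burns and Wahl \cite{BW74}).
\item[(c)] The germ of the Gieseker moduli space at $[X]$ is the quotient of $\Def(X)$ by the finite group $\Aut(X)$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm_main}]
After Propositions \ref{prop_invariants} and \ref{prop_three}, it remains to show that $h^1(T_S)=2$ and that $\mM_j$ is open and generically smooth. Let $n\in\mN$, let $[X]=\mathfrak m_j(n)$, and let $S$ be the minimal model of $X$.

Since $\mathfrak m_j$ has finite fibres, $\Mcan$ has dimension at least $2$ at $[X]$. By (b) and (c), $\dim\Def(S)\geq2$. Then (a) and Proposition \ref{prop_H1} force $h^1(T_S)=2$ and $\Def(S)\cong(\CC^2,0)$.

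By (b) and (c) again, the germ $(\Mcan,[X])$ is the image of $(\CC^2,0)$ under a finite map. So it is irreducible of dimension $2$, and the finite map of germs $(\mN,n)\to(\Mcan,[X])$ is surjective. Hence $\mM_j$ is open in the Euclidean topology. It is constructible by Chevalley's theorem, and therefore Zariski open.

Finally, on the dense open subset of $\mN$ where $4\lambda_1\lambda_2\neq(1+\lambda_1)^2$ we have $S=X$. At the corresponding points the moduli space is locally the quotient of $(\CC^2,0)$ by a finite group, so it is reduced. Thus $\mM_j$, with its structure of open subscheme of $\Mcan$, is generically smooth.
\end{proof}

\end{document}
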